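\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QK}{\mathcal{QK}(Fl_n)_{\mathrm{loc}}}
\newcommand{\KG}{K_*(Gr_{SL_n})_{\mathrm{loc}}}
\DeclareMathOperator{\Hom}{Hom}

\title{Peterson Isomorphism in $K$-theory and Toeplitz Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ikeda, Iwao, and Maeno found an explicit isomorphism between localizations of the quantum $K$-ring of the flag variety and of the $K$-homology ring of the affine Grassmannian of $SL_n$. We give a short proof of their theorem that is valid over the integers. Their $\tau$-functions are the Toeplitz determinants of one linear functional, and their map reads off the three-term recurrence of its orthogonal polynomials. The same functional also gives the image of the quantum Grothendieck polynomial of a Grassmannian permutation.
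\end{abstract}

\section{Introduction}
Let $n\ge2$. Write $Fl_n$ for the complete flag variety of $\CC^n$ and $Gr_{SL_n}$ for the affine Grassmannian of $SL_n(\CC)$. The quantum $K$-ring of $Fl_n$ has a presentation proposed by Kirillov and Maeno; see \cite{MNS} for its precise form and a proof. The $K$-homology of $Gr_{SL_n}$ is a ring of symmetric functions, by a theorem of Lam, Schilling, and Shimozono \cite{LSS}. Ikeda, Iwao, and Maeno \cite{IIM} proved that an explicit substitution identifies these two concrete rings after localization. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Relativistic Toda lattice and quantum $K$-theory}
Take variables $z=(z_1,\dots,z_n)$ and $Q=(Q_1,\dots,Q_{n-1})$, and put $Q_n=0$. For $0\le i\le d\le n$ let
\begin{equation}\label{eq:F}
F_i^{(d)}=\sum_{\substack{I\subset\{1,\dots,d\}\\ \#I=i}}\ \prod_{j\in I}z_j\prod_{j\in I,\ j+1\notin I}(1-Q_j).
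\end{equation}
The $F_i^{(n)}$ are the conserved quantities of the relativistic Toda lattice. The ring on the quantum side is
\[
\QK:=\ZZ[z_1,\dots,z_n,Q_1^{\pm1},\dots,Q_{n-1}^{\pm1}]\big/\big\langle F_i^{(n)}-\tbinom ni\ (1\le i\le n)\big\rangle .
\]

\subsection{Dual stable Grothendieck polynomials}
Let $h_r$ be the complete symmetric functions, with $h_0=1$ and $h_r=0$ for $r<0$, and put $H(t)=\sum_r h_rt^r$. For a partition $\mu$ with at most $d$ parts, the {\it dual stable Grothendieck polynomial\/} of Lam and Pylyavskyy \cite{LP} is
\begin{equation}\label{eq:JT}
g_\mu=\det\Big([t^{\mu_i+j-i}]\,(1-t)^{1-i}H(t)\Big)_{i,j=1}^d,
\end{equation}
where $[t^r]$ extracts a coefficient. This formula is due to Shimozono and Zabrocki; see \cite[Equation (4)]{LN}. As in \cite{IIM}, it serves as our description of $g_\mu$.

For $0\le d\le n$ let $R_d$ be the partition with $d$ parts equal to $n-d$, and put
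\[
\tau_d=g_{R_d},\qquad \sigma_d=\sum_{\mu\subset R_d}g_\mu .
\]
Both are $1$ when $d=0$ or $d=n$. By \eqref{eq:JT} they lie in $\Lambda_{(n)}:=\ZZ[h_1,\dots,h_{n-1}]$. The ring on the affine side is
\[
\KG:=\Lambda_{(n)}[\tau_d^{-1},\sigma_d^{-1}\ (1\le d\le n-1)].
\]

\subsection{$K$-theoretic Peterson isomorphism}
Tensoring the following statement with $\CC$ gives the main theorem of \cite{IIM}, which is Theorem 1.5 there.

\begin{theorem}\label{thm:main}
The substitution
\[
z_d\mapsto\frac{\tau_d\,\sigma_{d-1}}{\sigma_d\,\tau_{d-1}}\quad(1\le d\le n),\qquad
Q_d\mapsto\frac{\tau_{d-1}\tau_{d+1}}{\tau_d^2}\quad(1\le d\le n-1)
\]
defines a ring isomorphism $\Phi_n:\QK\to\KG$.
\end{theorem}

\subsection{Method of proof}
The proof in \cite{IIM} follows Kostant's solution of the Toda lattice. It characterizes the Lax matrices inside $SL_n$, builds two matrices conjugating a Lax matrix to a companion matrix, and follows minors through two Gauss decompositions. A count of non-intersecting lattice paths then identifies $\sigma_d$. Ikeda, Iwao, Naito, and Yamaguchi \cite[\S2]{IINY} derive the formulas for $z_d$ and $Q_d$ more quickly, but they keep this framework and refer to \cite{IIM} for the shape of the Lax matrix and for the inverse map. The Peterson isomorphism for general groups was proved geometrically by Kato \cite{Kato} and by Chow and Leung \cite{CL}; it is compared with $\Phi_n$ in \cite{IIN}.

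We use no Lax matrix, matrix factorization, or lattice path. Instead we regard $h_1,\dots,h_{n-1}$ as the coordinates of a linear functional
\[
\ell\big((1-\zeta)^a\big)=h_{n-1-a}
\]
on polynomials in $\zeta$ modulo $(\zeta-1)^n$. Row and column operations and a geometric series show that
\[
\tau_d=\det\big(\ell(\zeta^{j-i})\big)_{i,j=1}^d,\qquad
\sigma_d=\det\big(\ell(\zeta^{j-i-1})\big)_{i,j=1}^d .
\]
Theorem \ref{thm:main} then says that a functional and the recurrence of its orthogonal polynomials determine each other.

That principle is Favard's theorem, and it is not new. Its version for Laurent biorthogonal polynomials, with Toeplitz formulas for the coefficients, is classical \cite{HvR,Zh}. The relation of these polynomials to the relativistic Toda lattice was developed by Kharchev, Mironov, and Zhedanov \cite{KMZ}, and for the finite lattice by Coussement, Kuijlaars, and Van Assche \cite{CKV}. We include a full proof of the version we need, which allows multiple eigenvalues and any coefficient ring. Our contribution is the reduction of Theorem \ref{thm:main} to it. The only result quoted in the proof of Theorem \ref{thm:main} is \eqref{eq:JT}.

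\subsection{Organization}
Section \ref{sec:constr} deduces Theorem \ref{thm:main} from two statements, Theorem \ref{thm:favard} and Proposition \ref{prop:tau}. They are proved in Sections \ref{sec:favard} and \ref{sec:tau}. Section \ref{sec:grass} is a supplement, in which the same method gives the second result of \cite{IIM}, on Grassmannian permutations.

\section{Construction of the Isomorphism}\label{sec:constr}
All rings are commutative with unit. For $1\le d\le n$ define monic polynomials in $\zeta$ by
\[
E_d=\sum_{i=0}^d(-1)^iF_i^{(d)}\zeta^{d-i},\qquad P_d=E_d|_{Q_d=0},
\]
and put $P_0=1$. Thus $P_1=\zeta-z_1$, $P_n=E_n$, and $P_d(0)=(-1)^dz_1\cdots z_d$.

Expand $P_d$ by \eqref{eq:F}. The terms with $d\in I$ add up to $-z_dP_{d-1}$, and $E_d$ is obtained from $P_d$ by multiplying these terms by $1-Q_d$. The terms of $P_{d+1}$ with $d+1\notin I$ add up to $\zeta E_d$. Hence
\begin{equation}\label{eq:rec}
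P_{d+1}+z_{d+1}P_d=\zeta\,(P_d+Q_dz_dP_{d-1})\qquad(1\le d\le n-1),
\end{equation}
both sides being equal to $\zeta E_d$.

Let $K$ be a ring, and let $f\in K[\zeta]$ be monic of degree $n$ with $f(0)\in K^\times$. Then $\zeta$ is invertible in $\mathscr O_f:=K[\zeta]/(f)$. By a {\it functional\/} we mean a $K$-linear map $\ell:\mathscr O_f\to K$.

\begin{definition}
For a functional $\ell$, put $T_0=S_0=1$ and
\[
T_d=\det\big(\ell(\zeta^{j-i})\big)_{i,j=1}^d,\qquad
S_d=\det\big(\ell(\zeta^{j-i-1})\big)_{i,j=1}^d\qquad(1\le d\le n).
\]
We call $\ell$ {\it regular\/} if all of these are units. Set
\begin{align*}
Y_f^\circ(K)&=\{\text{regular functionals}\}/K^\times,\\
Z_f^\circ(K)&=\{(z,Q)\in K^n\times(K^\times)^{n-1}\mid P_n=f\}.
\end{align*}
\end{definition}

\begin{theorem}\label{thm:favard}
The formulas
\begin{equation}\label{eq:zQ}
z_d=\frac{T_dS_{d-1}}{S_dT_{d-1}},\qquad Q_d=\frac{T_{d-1}T_{d+1}}{T_d^2}
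\end{equation}
define a bijection $Y_f^\circ(K)\to Z_f^\circ(K)$.
\end{theorem}

Now take $f=(\zeta-1)^n$ and write $t=1-\zeta$. Then $\mathscr O_f=K[t]/(t^n)$.

\begin{proposition}\label{prop:tau}
Over $K=\Lambda_{(n)}$, the functional given by
\begin{equation}\label{eq:ell}
\ell(t^a)=h_{n-1-a}\qquad(a\ge0)
\end{equation}
has $T_d=\tau_d$ and $S_d=\sigma_d$ for $1\le d\le n$.
\end{proposition}

\begin{example}
For $n=3$ the values of $\ell$ on $\zeta,1,\zeta^{-1},\zeta^{-2}$ are $h_2-h_1$, $h_2$, $h_2+h_1+1$, $h_2+2h_1+3$. So
\begin{align*}
T_2&=h_2^2-(h_2-h_1)(h_2+h_1+1)=h_1^2-h_2+h_1,\\
S_2&=(h_2+h_1+1)^2-h_2(h_2+2h_1+3)=h_1^2-h_2+2h_1+1 .
\end{align*}
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K$ be any ring and $f=(\zeta-1)^n$. By definition,
\[
\Hom(\QK,K)=Z_f^\circ(K).
\]
Through \eqref{eq:ell}, homomorphisms $\Lambda_{(n)}\to K$ correspond to functionals with $\ell(t^{n-1})=1$. By Proposition \ref{prop:tau}, a homomorphism extends to $\KG$ exactly when its functional is regular.

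Every regular $\ell$ has a unique rescaling with $\ell(t^{n-1})=1$. Indeed, in the last column of $T_n=\det(\ell(\zeta^{1-i}\zeta^{j-1}))$ we may replace $\zeta^{n-1}$ by $(\zeta-1)^{n-1}$. Since $\zeta t^{n-1}=t^{n-1}$, every entry of that column becomes $\pm\ell(t^{n-1})$, so this element divides the unit $T_n$. Therefore
\[
\Hom(\KG,K)=Y_f^\circ(K).
\]

Apply Theorem \ref{thm:favard} to the identity map of $K=\KG$. It shows that $\Phi_n$ is a well-defined homomorphism. For arbitrary $K$, composition with $\Phi_n$ is the bijection \eqref{eq:zQ}. By Yoneda's lemma, $\Phi_n$ is an isomorphism.
\end{proof}

\section{Proof of Theorem \ref{thm:favard}}\label{sec:favard}
Let $\ell$ be a functional. A polynomial $p$ of degree at most $d$ is {\it $d$-orthogonal\/} if
\[
\ell(\zeta^{-i}p)=0\qquad(1\le i\le d).
\]
We say that $\ell$ is {\it adapted\/} to $(z,Q)\in K^{2n-1}$ if $P_d$ is $d$-orthogonal for every $d\le n$.

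\subsection{Evaluation of the determinants}
Let $p$ be monic of degree $d$ and $d$-orthogonal. Then
\begin{equation}\label{eq:two}
T_d=(-1)^dp(0)\,S_d\quad(d\le n),\qquad T_{d+1}=(-1)^d\ell(p)\,S_d\quad(d<n).
\end{equation}
To see the first identity, let $\mathbf c_j$ be the column $(\ell(\zeta^{j-i}))_{i=1}^d$, so that $T_d=|\mathbf c_1,\dots,\mathbf c_d|$ and $S_d=|\mathbf c_0,\dots,\mathbf c_{d-1}|$. Orthogonality says that $\mathbf c_d$ equals $-p(0)\mathbf c_0$ modulo $\mathbf c_1,\dots,\mathbf c_{d-1}$. To see the second, replace $\zeta^d$ by $p$ in the last column of $T_{d+1}=\det(\ell(\zeta^{-i}\zeta^j))_{i,j=0}^d$. That column becomes ${}^t(\ell(p),0,\dots,0)$, and we expand along it.

\begin{lemma}\label{lem:prod}
If $\ell$ is adapted to $(z,Q)$, then
\[
T_d=z_1\cdots z_d\,S_d\quad(0\le d\le n),\qquad
T_{d+1}=\ell(1)\,Q_1\cdots Q_d\,T_d\quad(0\le d<n).
\]
\end{lemma}
\begin{proof}
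Applying $\ell(\zeta^{-1}\,\cdot\,)$ to \eqref{eq:rec} gives $\ell(P_d)=-Q_dz_d\,\ell(P_{d-1})$ for $1\le d<n$. Hence $(-1)^d\ell(P_d)=\ell(1)\prod_{j\le d}Q_jz_j$. Now take $p=P_d$ in \eqref{eq:two}.
\end{proof}

\subsection{From a functional to a recurrence}
\begin{lemma}\label{lem:rec}
Every regular functional is adapted to a point of $Z_f^\circ(K)$.
\end{lemma}
\begin{proof}
The conditions of $d$-orthogonality form a linear system for the coefficients of $1,\zeta,\dots,\zeta^{d-1}$, and its determinant is the unit $S_d$. So the $d$-orthogonal polynomials are the scalar multiples of one monic polynomial $p_d$ of degree $d$. We have $p_0=1$, and $p_n=f$ because $f=0$ in $\mathscr O_f$.

Each $p_d(0)$ is a unit by \eqref{eq:two}. Put $z_d=-p_d(0)/p_{d-1}(0)\in K^\times$, so that $p_1=\zeta-z_1$. For $1\le d<n$,
\[
\zeta^{-1}(p_{d+1}+z_{d+1}p_d)-p_d
\]
is a polynomial of degree at most $d-1$. It is $(d-1)$-orthogonal, since $\ell(\zeta^{-i}\,\cdot\,)$ kills each of its three terms for $1\le i\le d-1$. So it equals $Q_dz_dp_{d-1}$ for some $Q_d\in K$. This is the recurrence \eqref{eq:rec}, whence $p_d=P_d$ for all $d$. The $Q_d$ are units by Lemma \ref{lem:prod}.
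\end{proof}

\subsection{From a recurrence to a functional}
\begin{lemma}\label{lem:fun}
The functionals adapted to a point $(z,Q)\in Z_f^\circ(K)$ are the scalar multiples of one regular functional $\ell_0$.
\end{lemma}
\begin{proof}
The $z_d$ are units, as their product is $\pm f(0)$. The elements $\zeta^{-1}P_d$ $(0\le d<n)$ form a basis of $\mathscr O_f$. Define $\ell_0$ by $\ell_0(\zeta^{-1}P_d)=\delta_{d,0}$. Any adapted functional is a multiple of $\ell_0$.

We show that $\ell_0(\zeta^{-i}P_d)=0$ for $1\le i\le d\le n$, by induction on $i$ and, for fixed $i$, by descending induction on $d$. The case $d=n$ holds because $P_n=f$, and the case $i=1$ holds by definition. For $2\le i\le d<n$, apply $\ell_0(\zeta^{-i}\,\cdot\,)$ to \eqref{eq:rec}. Three of the four terms vanish by induction, which leaves $z_{d+1}\ell_0(\zeta^{-i}P_d)=0$. So $\ell_0$ is adapted.

Finally, $\ell_0(\zeta^{-1}P_1)=0$ gives $\ell_0(1)=z_1$, so $\ell_0$ is regular by Lemma \ref{lem:prod}.
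\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:favard}]
By Lemmas \ref{lem:rec} and \ref{lem:prod}, a regular functional is adapted to exactly one point of $Z_f^\circ(K)$, namely \eqref{eq:zQ}. By Lemma \ref{lem:fun}, the regular functionals adapted to a given point form exactly one class $K^\times\ell_0$.
\end{proof}

\section{Dual Stable Grothendieck Polynomials as Toeplitz Determinants}\label{sec:tau}
Here we prove Proposition \ref{prop:tau}. Let $\ell$ be the functional \eqref{eq:ell}, and fix $1\le d\le n$. The form
\[
[u_1,\dots,u_d]:=\det\big(\ell(u_i\zeta^{j-1})\big)_{i,j=1}^d\qquad(u_i\in\mathscr O_f)
\]
is multilinear and alternating. We have $T_d=[1,\zeta^{-1},\dots,\zeta^{1-d}]$ and $S_d=[\zeta^{-1},\dots,\zeta^{-d}]$. Since $t\zeta^{-1}=\zeta^{-1}-1$, unitriangular row operations give
\begin{equation}\label{eq:TS}
T_d=[1,\,t\zeta^{-1},\dots,t^{d-1}\zeta^{1-d}],\qquad
S_d=[\zeta^{-1},\,t\zeta^{-2},\dots,t^{d-1}\zeta^{-d}].
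\end{equation}

\subsection{The function $\tau_d$}
The rule $a_i=n-d-\mu_i+i-1$ matches the partitions $\mu\subset R_d$ with the sequences $0\le a_1<\dots<a_d<n$. By \eqref{eq:ell}, the $(i,j)$ entry of \eqref{eq:JT} is $\ell(t^{a_i}\zeta^{1-i}\cdot t^{d-j})$. The change of basis from $(t^{d-1},\dots,t,1)$ to $(1,\zeta,\dots,\zeta^{d-1})$ has determinant $1$, because reversing the order and substituting $t=1-\zeta$ each contribute $(-1)^{d(d-1)/2}$. Hence
\begin{equation}\label{eq:g}
g_\mu=[t^{a_1},\,t^{a_2}\zeta^{-1},\dots,t^{a_d}\zeta^{1-d}]=\det\big(\ell(t^{a_i}\zeta^{j-i})\big)_{i,j=1}^d .
\end{equation}
(Equivalent rewritings of \eqref{eq:JT} appear in \cite[\S4]{IIM} and \cite[\S2]{IIN}.) For $\mu=R_d$ we have $a_i=i-1$, so $\tau_d=T_d$ by \eqref{eq:TS}.

\subsection{The function $\sigma_d$}
Put $a_{d+1}=n$. We sum \eqref{eq:g} over $a_1$, then over $a_2$, and so on. At step $i$ only the $i$th entry of the bracket depends on $a_i$, and its sum is
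\[
\sum_{a_i=i-1}^{a_{i+1}-1}t^{a_i}\zeta^{1-i}=t^{i-1}\zeta^{-i}-t^{a_{i+1}}\zeta^{-i}.
\]
The last term can be dropped: for $i<d$ it repeats the next entry of the bracket, and for $i=d$ it is zero because $t^n=0$. So step $i$ replaces the $i$th entry by $t^{i-1}\zeta^{-i}$, which involves none of the remaining indices. After $d$ steps,
\[
\sigma_d=[\zeta^{-1},\,t\zeta^{-2},\dots,t^{d-1}\zeta^{-d}]=S_d .
\]
This completes the proof of Proposition \ref{prop:tau}, and hence of Theorem \ref{thm:main}.\qed

\medskip
The last identity says that $H(t)\mapsto H(t)/(1-t)$ carries $\tau_d$ to $\sigma_d$. In that form it is the rectangular case of a theorem of Takigiku \cite{Tak}.

\section{Image of the Grassmannian Classes}\label{sec:grass}
\subsection{Quantum Grothendieck polynomials}
Put $x_i=1-z_i$, and let $e_i$ be the elementary symmetric polynomials. The products $\prod_{m=1}^{n-1}e_{i_m}(z_1,\dots,z_m)$ with $0\le i_m\le m$ are linearly independent, and their span contains the Grothendieck polynomials $\mathfrak G_w(x)$ of all permutations $w$ of $\{1,\dots,n\}$. The quantization map of Lenart and Maeno \cite[Proposition 3.16]{LM} is the linear map sending such a product to $\prod_mF^{(m)}_{i_m}$. The image of $\mathfrak G_w$ is denoted by $\mathfrak G_w^Q$.

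Let $1\le d<n$ and $\lambda\subset R_d$, and let $w$ be the $d$-Grassmannian permutation of shape $\lambda$. Then $\mathfrak G_w$ is the stable Grothendieck polynomial $G_\lambda(x_1,\dots,x_d)$ \cite[\S8]{Buch}. We use its bialternant formula (see \cite{IN} and \cite[\S1]{Yel}):
\begin{equation}\label{eq:bialt}
\mathfrak G_w=\frac{\det\big(x_i^{\lambda_j+d-j}(1-x_i)^{j-1}\big)_{i,j=1}^d}{\prod_{1\le i<j\le d}(x_i-x_j)} .
\end{equation}
Define the partition $\lambda^\vee$ by $\lambda^\vee_i=n-d-\lambda_{d+1-i}$.

\begin{theorem}[{\cite[Theorem 1.7]{IIM}}]\label{thm:grass}
We have $\Phi_n(\mathfrak G_w^Q)=g_{\lambda^\vee}/\tau_d$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:grass}}
The argument is modeled on the formulas of Heine and Christoffel for orthogonal polynomials. Let $V\subset K[\zeta]$ be the module of polynomials of degree less than $n$. Write $|v_1,\dots,v_n|$ for the determinant in the basis $1,\zeta,\dots,\zeta^{n-1}$. Suppose that $p_m$ is monic of degree $m$ for $d\le m<n$, and that linear forms $\psi_1,\dots,\psi_d$ on $V$ vanish on all of these $p_m$. Then
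\begin{equation}\label{eq:wedge}
\det\big(\psi_i(u_j)\big)=\det\big(\psi_i(\zeta^{j-1})\big)\cdot|u_1,\dots,u_d,p_d,\dots,p_{n-1}|
\end{equation}
for all $u_1,\dots,u_d\in V$. Indeed, both sides are alternating $d$-linear forms on $V/\langle p_d,\dots,p_{n-1}\rangle$, and they agree on its basis $1,\dots,\zeta^{d-1}$. We use this twice, with $u_j=t^{\lambda_j+d-j}\zeta^{j-1}$.

First take $K=\ZZ[z]$, $\psi_i(u)=u(z_i)$, and $p_m=(\zeta-z_1)\cdots(\zeta-z_m)$. Then \eqref{eq:bialt} and \eqref{eq:wedge} give $\mathfrak G_w=|u_1,\dots,u_d,p_d,\dots,p_{n-1}|$. The $u_j$ have integer coefficients, and the determinant is linear in each $p_m$. So quantization replaces $p_m$ by $E_m$:
\[
\mathfrak G_w^Q=|u_1,\dots,u_d,E_d,\dots,E_{n-1}|.
\]

Next take $K=\KG$, $p_m=\Phi_n(E_m)$, and $\psi_i(u)=\ell(\zeta^{1-i}u)$, with $\ell$ as in \eqref{eq:ell}. This $\ell$ is adapted to $(\Phi_n(z),\Phi_n(Q))$, and $\zeta E_m=P_{m+1}+z_{m+1}P_m$. Hence $\psi_i(p_m)=0$ for $i\le d\le m$, and \eqref{eq:wedge} reads
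\[
\det\big(\ell(t^{\lambda_j+d-j}\zeta^{j-i})\big)_{i,j=1}^d=\tau_d\,\Phi_n(\mathfrak G_w^Q).
\]
The reflection $(i,j)\mapsto(d+1-j,\,d+1-i)$ preserves the determinant and turns the left side into \eqref{eq:g} for $\mu=\lambda^\vee$.\qed

\end{document}
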